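\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pspec}{\sigma_{\operatorname{p}}}
\newcommand{\essspec}{\sigma_{\operatorname{e2}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
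\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=9mm}

\begin{document}

\title[Schur complement dominance: a short proof]{A short proof of spectral equivalence for Schur complement dominant operator matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gerhat's theorems on operator matrices defined by maximal restriction in a triple $\Dd \subset \Hh \subset \Dd_-$, which relate bounded invertibility and semi-Fredholmness of the matrix to the same properties of its generalised Schur complement. The idea is to measure solutions in the norm of $\Dd$. A maximal restriction is closed and upper semi-Fredholm exactly if it is bounded below, in this norm, on a subspace of finite codimension. Such a bound passes between matrix and Schur complement by elimination of one unknown.

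No singular sequences, approximate inverses or compactness arguments are needed. The proof also removes several hypotheses, among them the closedness of the Schur complement.
\end{abstract}

\maketitle

\section{Introduction}

A standard way to study the spectrum of an operator matrix
\[
	\Aa = \begin{pmatrix} A & B \\ C & D \end{pmatrix}
	\qquad \text{in} \quad \Hh = \Hh_1 \oplus \Hh_2
\]
is to eliminate the second unknown and work with the Schur complement $S = A - BD^{-1}C$. For unbounded entries, this step is classically justified by relative bounds between them, see e.g.~\cite{Nagel,Tretter}. Gerhat~\cite{Gerhat} showed that such bounds can be avoided. In her setting, $\Aa$ and $S$ are bounded operators from spaces of test functions to spaces of distributions, and $D$ only needs a generalised inverse. The objects of interest are the maximal restrictions $\Aa_0$ in $\Hh$ and $S_0$ in $\Hh_1$. Her main theorems, \cite[Thm.~2.7, Thm.~2.8]{Gerhat}, transfer bounded invertibility and upper semi-Fredholmness from $\Aa_0$ to $S_0$ and back. They have since been applied to Schr\"odinger, Dirac and damped wave operators, see~\cite{AGRS,ANS,Gerhat-Siegl}. These works take the theorems from~\cite{Gerhat}, and we know of no other proof.

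The two directions are treated in~\cite{Gerhat} by different methods. From $\Aa_0$ to $S_0$, a singular sequence for $S_0$ is lifted to $\Hh$ and renormalised. The error caused by the cokernel of $D$ is extended to a compact operator, and convergent subsequences are excluded by a study of the kernel of $D$. From $S_0$ to $\Aa_0$, an explicit approximate inverse and its finite rank remainder are computed, and the closedness of $\Aa_0$ is proved separately. Each direction rests on its own characterisation of semi-Fredholm operators from~\cite{Edmunds-Evans}.

We replace both arguments by a single criterion. The matrix $\Aa_0$ is closed and upper semi-Fredholm if and only if
\begin{equation}\label{eq:intro}
	\norm{\mathbf x}_{\Dd} \lesssim \norm{\Aa \mathbf x}_{\Hh}
\end{equation}
on a subspace of finite codimension in $\dom \Aa_0$, where $\Dd$ is the space of test functions. The same holds for $S_0$. Two features of~\eqref{eq:intro} make the proofs short. The strong norm on the left makes closedness automatic. The freedom to impose finitely many linear conditions, whose continuity never has to be checked, lets us set all error terms equal to zero. Each direction then takes a few lines, and the only tools are the bounded inverse and closed graph theorems.

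The framework and the elimination formulas are those of~\cite{Gerhat}, and the ingredients of the criterion are known. Lower bounds in finite codimension are a classical description of upper semi-Fredholm operators, see~\cite{Schechter,Gonzalez-Martinon}. In~\cite[Lem.~4.4]{Azzouz}, such a bound is carried from the Schur complement to a bounded matrix with identities on the diagonal. The complete norm that we put on a maximal domain is familiar from Kaufman's semiclosed operators~\cite{Kaufman} and from non-elliptic Fredholm theory~\cite{Vasy}. That semi-Fredholmness on such a domain forces closedness was observed in~\cite{GKM}. Our contribution is to combine these facts into a proof of Gerhat's theorems, which turns out to need fewer hypotheses, see Remark~\ref{rem:comparison}.

Section~\ref{sec:abstract} contains the main results, Theorems~\ref{thm:first} and~\ref{thm:second}, with complete proofs. In Section~\ref{sec:family} we restate them for spectra. Section~\ref{sec:example} gives an example in which one of the removed hypotheses fails.

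\subsection{Notation and preliminaries}

All Hilbert spaces are complex, and $\Bb(\Xx,\Yy)$ is the space of bounded operators from $\Xx$ to $\Yy$. We write $\lesssim$ for an inequality up to a constant independent of the vectors involved. For an operator $T$ in a Hilbert space $\Gg$, we put $\coker T = (\ran T)^\perp$, and $0 \in \rho(T)$ means that $T$ is a bijection onto $\Gg$ with bounded inverse. The classes $\Ff_+(\Gg)$ and $\Ff_-(\Gg)$ consist of the closed operators with closed range for which $\ker T$ and $\coker T$, respectively, is finite dimensional. We set $\essspec(T) = \set{\la \in \C}{T - \la \notin \Ff_+(\Gg)}$.

Let $T$ be closed with closed range. Its generalised inverse $T^\#$ vanishes on $\coker T$ and maps each element of $\ran T$ to its preimage orthogonal to $\ker T$. If $P_T$ and $Q_T$ are the orthogonal projections on $\ker T$ and $\coker T$, then
\begin{equation}\label{eq:gen.inv}
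	T T^\# = I - Q_T \quad \text{on } \Gg, \qquad\quad T^\# T = I - P_T \quad \text{on } \dom T.
\end{equation}

Codimension is meant algebraically, so subspaces of finite codimension need not be closed. Finite intersections of such subspaces, and their preimages under linear maps, again have finite codimension.

\section{Main abstract results}
\label{sec:abstract}

\subsection{Assumptions and definitions}

The following setting, taken from \cite[Asm.~2.1, Def.~2.3]{Gerhat}, is in force throughout this section. The second Schur complement is covered by interchanging the two components.

\begin{asm}\label{asm:I}
	\begin{enumerate}
		\item We are given continuously embedded Hilbert spaces
		\[
			\Dd_S \subset \Hh_1 \subset \Dd_{-S} \subset \Dd_{-1}, \qquad \Dd_2 \subset \Hh_2 \subset \Dd_{-2}.
		\]
		Each inclusion is dense, except possibly $\Dd_{-S} \subset \Dd_{-1}$.
		\item The entries of the matrix satisfy
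		\begin{align*}
			A & \in \Bb(\Dd_S,\Dd_{-1}), & B & \in \Bb(\Dd_2,\Dd_{-1}), \\
			C & \in \Bb(\Dd_S,\Dd_{-2}), & D & \in \Bb(\Dd_2,\Dd_{-2}).
		\end{align*}
		Moreover, $D$ extends a closed operator $D_0$ in $\Hh_2$ whose domain is a dense subspace of $\Dd_2$.
		\item The range of $D_0$ is closed in $\Hh_2$, and $D_0^\#$ extends to $D^\ddagger \in \Bb(\Dd_{-2},\Dd_2)$. \hfill //
	\end{enumerate}
\end{asm}

\begin{defi}\label{def:matrix}
	With $\Hh = \Hh_1 \oplus \Hh_2$, $\Dd = \Dd_S \oplus \Dd_2$ and $\Dd_- = \Dd_{-1} \oplus \Dd_{-2}$, let
	\[
		\Aa = \begin{pmatrix} A & B \\ C & D \end{pmatrix} \in \Bb(\Dd,\Dd_-), \qquad
		S = A - BD^\ddagger C \in \Bb(\Dd_S,\Dd_{-1}).
	\]
	The operators $\Aa_0$ in $\Hh$ and $S_0$ in $\Hh_1$ are the restrictions of $\Aa$ and $S$ to
	\[
		\dom \Aa_0 = \set{\mathbf x \in \Dd}{\Aa \mathbf x \in \Hh}, \qquad
		\dom S_0 = \set{f \in \Dd_S}{Sf \in \Hh_1}. \tag*{//}
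	\]
\end{defi}

\subsection{Point spectrum and resolvent set}

For invertible $D_0$ there is an exact criterion, from which all later statements on invertibility follow.

\begin{prop}\label{prop:invertible}
	Let $0 \in \rho(D_0)$. Then $\ker \Aa_0 = \set{(f,-D^\ddagger Cf)}{f \in \ker S_0}$ and
	\[
		0 \in \rho(\Aa_0) \quad \iff \quad 0 \in \rho(S_0) \ \text{ and } \ B(\dom D_0) \subset \ran S.
	\]
\end{prop}

\subsection{Semi-Fredholmness and bounded invertibility}

The first theorem leads from the matrix to the Schur complement.

\begin{thm}\label{thm:first}
	Under Assumption~{\rm\ref{asm:I}}, the following hold.
	\begin{enumerate}
		\item If $0 \in \rho(D_0)$ and $0 \in \rho(\Aa_0)$, then $0 \in \rho(S_0)$.
		\item If $D_0 \in \Ff_-(\Hh_2)$ and $\Aa_0 \in \Ff_+(\Hh)$, then $S_0 \in \Ff_+(\Hh_1)$.
	\end{enumerate}
\end{thm}

The opposite direction uses the dominance of the Schur complement, that is,
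\begin{equation}\label{eq:dominance}
	S \in \Bb(\Dd_S,\Dd_{-S}), \qquad B(\dom D_0) \subset \Dd_{-S}.
\end{equation}

\begin{thm}\label{thm:second}
	Under Assumption~{\rm\ref{asm:I}} and~\eqref{eq:dominance}, the following hold.
	\begin{enumerate}
		\item If $0 \in \rho(D_0)$ and $S^{-1} \in \Bb(\Dd_{-S},\Dd_S)$, then $0 \in \rho(\Aa_0)$.
		\item If $D_0 \in \Ff_+(\Hh_2)$ and there is a subspace $N$ of finite codimension in $\Dd_S$ with
		\begin{equation}\label{eq:S.lower}
			\norm{f}_{\Dd_S} \lesssim \norm{Sf}_{\Dd_{-S}}, \qquad f \in N,
		\end{equation}
		then $\Aa_0 \in \Ff_+(\Hh)$. Such a subspace exists whenever $\dom S_0$ is dense in $\Dd_S$, $S_0 \in \Ff_+(\Hh_1)$ and $S_0^\#$ extends to some $S^\ddagger \in \Bb(\Dd_{-S},\Dd_S)$.
	\end{enumerate}
\end{thm}

In applications one usually inverts a shift of $S$, for instance by the Lax--Milgram theorem. This is enough.

\begin{cor}\label{cor:second}
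	In addition to Assumption~{\rm\ref{asm:I}} and~\eqref{eq:dominance}, suppose that there are $z \in \C$ and $R \in \Bb(\Dd_{-S},\Dd_S)$ with $(S-z)Ru = u$ for all $u \in \Hh_1$.
	\begin{enumerate}
		\item If $0 \in \rho(D_0)$ and $0 \in \rho(S_0)$, then $0 \in \rho(\Aa_0)$.
		\item If $D_0 \in \Ff_+(\Hh_2)$ and $S_0 \in \Ff_+(\Hh_1)$, then $\Aa_0 \in \Ff_+(\Hh)$.
	\end{enumerate}
\end{cor}

\begin{rem}\label{rem:comparison}
	Theorem~\ref{thm:first} contains \cite[Thm.~2.7]{Gerhat}. Part~(ii) is proved there under two further hypotheses. The first is that $S_0$ is closed. The second, imposed when $\coker D_0 \neq \{0\}$, is that the restriction $C_0$ of $C$ to $\set{f \in \Dd_S}{Cf \in \Hh_2}$ has dense domain in $\Dd_S$ and satisfies $\coker D_0 \subset \dom C_0^*$.

	Theorem~\ref{thm:second}, by its last sentence, contains \cite[Thm.~2.8]{Gerhat}. Corollary~\ref{cor:second} contains \cite[Cor.~2.9]{Gerhat}, where $S_0 - z$ is assumed to be onto and $(S_0-z)^\#$ to have an extension in $\Bb(\Dd_{-S},\Dd_S)$. This extension serves as $R$, and the density of $\dom S_0$ assumed there is not needed. The formula for the kernel in Proposition~\ref{prop:invertible} is \cite[Prop.~2.6]{Gerhat}. \hfill //
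\end{rem}

\subsection{Technical lemmas}

The first lemma is the criterion described in the introduction. We shall apply it to $\Aa$ in $\Dd \subset \Hh \subset \Dd_-$ and to $S$ in $\Dd_S \subset \Hh_1 \subset \Dd_{-1}$.

\begin{lem}\label{lem:criterion}
	Let $\Xx \subset \Gg \subset \Yy$ be continuously embedded Hilbert spaces and $T \in \Bb(\Xx,\Yy)$. Let $T_0$ be the operator in $\Gg$ obtained by restricting $T$ to $\Ee = \set{x \in \Xx}{Tx \in \Gg}$.
	\begin{enumerate}
		\item $0 \in \rho(T_0)$ if and only if $T_0 : \Ee \to \Gg$ is bijective.
		\item $T_0 \in \Ff_+(\Gg)$ if and only if $\norm{x}_\Xx \lesssim \norm{Tx}_\Gg$ on a subspace $M$ of finite codimension in $\Ee$.
	\end{enumerate}
\end{lem}

\begin{proof}
	With $\norm{x}_\Ee^2 = \norm{x}_\Xx^2 + \norm{Tx}_\Gg^2$, the space $\Ee$ is isometric to the closed subspace $\set{(x,y)}{Tx = y}$ of $\Xx \oplus \Gg$. Hence it is a Hilbert space, and $T_0 \in \Bb(\Ee,\Gg)$. If $\ran T_0$ is closed, the bounded inverse theorem gives
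	\begin{equation}\label{eq:E.lower}
		\norm{x}_\Ee \lesssim \norm{Tx}_\Gg
	\end{equation}
	on the orthogonal complement of $\ker T_0$ in $\Ee$. Since $\norm{x}_\Gg \lesssim \norm{x}_\Xx \le \norm{x}_\Ee$, this proves (i) and the necessity in (ii).

	Conversely, let $M$ be as in (ii). Then~\eqref{eq:E.lower} holds on $M$ and, by continuity, on its closure $\overline M$ in $\Ee$. The bounded maps $x \mapsto Tx \in \Gg$ and $x \mapsto (x,Tx) \in \Gg \oplus \Gg$ are thus bounded below on $\overline M$, so they map $\overline M$ onto closed subspaces. The range and the graph of $T_0$ arise from these by adding finite dimensional subspaces, so they are closed too. Finally, $\ker T_0$ is finite dimensional because it meets $M$ only in zero.
\end{proof}

The second lemma records the elimination of the second unknown, cf.~\cite[Lem.~2.13]{Gerhat}. We put
\[
	Jf = (f, -D^\ddagger Cf) \in \Dd \quad \text{for } f \in \Dd_S, \qquad Q = I - DD^\ddagger \in \Bb(\Dd_{-2}).
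\]

\begin{lem}\label{lem:elimination}
	\begin{enumerate}
		\item We have $\Aa Jf = (Sf, QCf)$ for all $f \in \Dd_S$. If $D_0 \in \Ff_-(\Hh_2)$, then $\ran Q \subset \coker D_0$.
		\item If $(f,g) \in \Dd$, $\Aa(f,g) = (u,v)$ and $g \perp \ker D_0$ in $\Hh_2$, then
		\begin{equation}\label{eq:elimination}
			g = D^\ddagger (v - Cf), \qquad Sf = u - BD^\ddagger v.
		\end{equation}
	\end{enumerate}
\end{lem}

\begin{proof}
	(i) The formula is the definition of $S$ and $Q$. By~\eqref{eq:gen.inv}, $Q$ maps the dense subspace $\Hh_2$ of $\Dd_{-2}$ into $\coker D_0$. If the latter is finite dimensional, it is closed in $\Dd_{-2}$ and therefore contains $\ran Q$.

	(ii) The maps $D^\ddagger D$ and $I - P_{D_0}$ are continuous from $\Dd_2$ to $\Hh_2$ and agree on the dense subspace $\dom D_0$ by~\eqref{eq:gen.inv}. Hence $g = D^\ddagger Dg = D^\ddagger(v - Cf)$. Inserting this in $Af + Bg = u$ gives the second identity.
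\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~{\rm\ref{prop:invertible}}]
	Here $\ker D_0 = \coker D_0 = \{0\}$. By Lemma~\ref{lem:elimination}, the equation $\Aa(f,g) = (u,v)$ implies~\eqref{eq:elimination}, and $DD^\ddagger = I$. The latter shows that, conversely, \eqref{eq:elimination} implies $\Aa(f,g) = (u,v)$. Taking $u = v = 0$ and noting that $\ker S = \ker S_0$, we obtain the kernel of $\Aa_0$.

	As $(u,v)$ runs through $\Hh$, the vector $u - BD^\ddagger v$ runs through $\Hh_1 + B(\dom D_0)$. So $\Aa_0$ is bijective if and only if $S$ is injective and $\ran S$ contains both $\Hh_1$ and $B(\dom D_0)$. Equivalently, $S_0$ is bijective and $B(\dom D_0) \subset \ran S$. Now apply Lemma~\ref{lem:criterion}~(i).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:first}}]
	(i) This is part of Proposition~\ref{prop:invertible}.

	(ii) Let $M \subset \dom \Aa_0$ be the subspace given by Lemma~\ref{lem:criterion}~(ii). By Lemma~\ref{lem:elimination}~(i), $QC$ maps into the finite dimensional space $\coker D_0 \subset \Hh_2$, and $J$ maps $\dom S_0$ into $\dom \Aa_0$. The conditions $QCf = 0$ and $Jf \in M$ thus define a subspace of finite codimension in $\dom S_0$. On this subspace,
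	\[
		\norm{f}_{\Dd_S} \le \norm{Jf}_\Dd \lesssim \norm{\Aa Jf}_\Hh = \norm{Sf}_{\Hh_1}.
	\]
	Hence $S_0 \in \Ff_+(\Hh_1)$ by Lemma~\ref{lem:criterion}~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:second}}]
	(i) Since $S : \Dd_S \to \Dd_{-S}$ is boundedly invertible, $0 \in \rho(S_0)$ and $B(\dom D_0) \subset \Dd_{-S} = \ran S$. Proposition~\ref{prop:invertible} gives the claim.

	(ii) The bounded operator $BD^\ddagger\vert_{\Hh_2} : \Hh_2 \to \Dd_{-1}$ takes values in $B(\dom D_0) \subset \Dd_{-S}$, so it is bounded into $\Dd_{-S}$ by the closed graph theorem. The conditions $f \in N$ and $g \perp \ker D_0$ define a subspace of finite codimension in $\dom \Aa_0$. For $(f,g)$ in this subspace and $(u,v) = \Aa(f,g)$, it follows from~\eqref{eq:S.lower} and~\eqref{eq:elimination} that
	\begin{align*}
		\norm{f}_{\Dd_S} & \lesssim \norm{u - BD^\ddagger v}_{\Dd_{-S}} \lesssim \norm{(u,v)}_\Hh, \\
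		\norm{g}_{\Dd_2} & \lesssim \norm{v}_{\Hh_2} + \norm{f}_{\Dd_S} \lesssim \norm{(u,v)}_\Hh.
	\end{align*}
	Hence $\Aa_0 \in \Ff_+(\Hh)$ by Lemma~\ref{lem:criterion}~(ii).

	Under the hypotheses of the last sentence, $S^\ddagger S$ and $I - P_{S_0}$ are continuous from $\Dd_S$ to $\Hh_1$ and agree on the dense subspace $\dom S_0$. So $f = S^\ddagger Sf$ on $N = \Dd_S \cap \ker P_{S_0}$. This subspace has finite codimension, and~\eqref{eq:S.lower} holds on it.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:second}}]
	Since $\Hh_1$ is dense in $\Dd_{-S}$,
	\begin{equation}\label{eq:shift}
		w = SRw - zRw, \qquad w \in \Dd_{-S}.
	\end{equation}

	(i) We have $zRw \in \Hh_1 = \ran S_0$, so~\eqref{eq:shift} gives $\Dd_{-S} \subset \ran S$ and Proposition~\ref{prop:invertible} applies.

	(ii) Let $M \subset \dom S_0$ be the subspace given by Lemma~\ref{lem:criterion}~(ii). For $f \in \Dd_S$ put $f_0 = f - RSf$. By~\eqref{eq:shift} we have $Sf_0 = -zRSf \in \Hh_1$, so $f_0 \in \dom S_0$. Thus $N = \set{f \in \Dd_S}{f_0 \in M}$ has finite codimension in $\Dd_S$, and for $f \in N$,
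	\[
		\norm{f}_{\Dd_S} \le \norm{f_0}_{\Dd_S} + \norm{RSf}_{\Dd_S}
		\lesssim \norm{zRSf}_{\Hh_1} + \norm{RSf}_{\Dd_S} \lesssim \norm{Sf}_{\Dd_{-S}}.
	\]
	This is~\eqref{eq:S.lower}, so Theorem~\ref{thm:second}~(ii) applies.
\end{proof}

\section{Spectral equivalence between operator matrix and Schur complement}
\label{sec:family}

We now introduce the spectral parameter and recover \cite[Cor.~3.5--3.7]{Gerhat}. Keep Assumption~\ref{asm:I}~(i) and~(ii). Let $\Theta$ be a set of points $\la \in \C$ such that $\ran(D_0 - \la)$ is closed and $(D_0 - \la)^\#$ extends to $D^\ddagger(\la) \in \Bb(\Dd_{-2},\Dd_2)$. For $\la \in \Theta$ put
\[
	S(\la) = A - \la - BD^\ddagger(\la)C,
\]
and let $S_0(\la)$ be its maximal restriction in $\Hh_1$. We write $\la \in \sigma(S_0(\cdot))$ if $0 \in \sigma(S_0(\la))$, and likewise for the point spectrum $\pspec$ and for $\essspec$.

\begin{cor}\label{cor:family}
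	Let $\la \in \Theta$.
	\begin{enumerate}
		\item If $\la \in \rho(D_0)$, then
		\[
			\la \in \pspec(S_0(\cdot)) \iff \la \in \pspec(\Aa_0), \qquad
			\la \in \sigma(S_0(\cdot)) \implies \la \in \sigma(\Aa_0).
		\]
		\item If $D_0 - \la \in \Ff_-(\Hh_2)$, then
		\[
			\la \in \essspec(S_0(\cdot)) \implies \la \in \essspec(\Aa_0).
		\]
		\item Suppose that $S(\la) \in \Bb(\Dd_S,\Dd_{-S})$, that $B(\dom D_0) \subset \Dd_{-S}$ and that $S(\la) - z$ has a right inverse in $\Bb(\Dd_{-S},\Dd_S)$ for some $z \in \C$. Then the converse implication holds for $\sigma$ if $\la \in \rho(D_0)$, and for $\essspec$ if $D_0 - \la \in \Ff_+(\Hh_2)$.
	\end{enumerate}
	In particular, $\Aa_0$ and $S_0(\cdot)$ have the same spectrum, point spectrum and essential spectrum in any subset of $\Theta \cap \rho(D_0)$ on which the hypotheses of {\rm(iii)} hold.
\end{cor}

\begin{proof}
	Assumption~\ref{asm:I} holds for $\Aa - \la$. Its Schur complement is $S(\la)$, and its maximal restriction is $\Aa_0 - \la$ because $\Dd \subset \Hh$. The three parts follow from Proposition~\ref{prop:invertible}, Theorem~\ref{thm:first}~(ii) and Corollary~\ref{cor:second}, in this order.
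\end{proof}

\section{An illustrative point interaction}
\label{sec:example}

The condition on $C_0^*$ recalled in Remark~\ref{rem:comparison} can fail when $C$ is a trace operator. Theorem~\ref{thm:first} covers this case as well.

\begin{exple}
	Let $\Hh_1 = L^2(\R)$, $\Dd_S = H^1(\R)$, $\Dd_{-S} = \Dd_{-1} = H^{-1}(\R)$ and $\Dd_2 = \Hh_2 = \Dd_{-2} = \C$. For $q \in L^\infty(\R)$, consider
	\[
		\Aa(f,g) = \big({-f''} + qf + g\delta, \, f(0)\big),
	\]
	where $\delta$ is the Dirac mass at zero. Then $D_0 = 0$ lies in $\Ff_+(\C) \cap \Ff_-(\C)$, $D^\ddagger = 0$ and $Sf = -f'' + qf$. By the Lax--Milgram theorem, $S - z : H^1(\R) \to H^{-1}(\R)$ is an isomorphism for $z < -\norm{q}_\infty$. Theorem~\ref{thm:first}~(ii) and Corollary~\ref{cor:second}~(ii) therefore give
	\[
		\Aa_0 \in \Ff_+(\Hh) \iff S_0 \in \Ff_+(\Hh_1).
	\]
	Since $f \mapsto f(0)$ is unbounded in $L^2(\R)$, we have $\dom C_0^* = \{0\}$, whereas $\coker D_0 = \C$. Thus \cite[Thm.~2.7~(ii)]{Gerhat} does not apply here. \hfill //
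\end{exple}

\end{document}
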